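\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pq}{\mathsf{P}}
\newcommand{\Eq}{\mathsf{E}}
\newcommand{\FM}{\mathrm{FM}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\HARM}{\mathsf{HARM}}
\newcommand{\Su}{\mathcal{S}}

\title{The phase transition of frogs on arbitrary supercritical Galton--Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the \emph{frog model} on a supercritical Galton--Watson tree conditioned to be infinite. The offspring distribution is arbitrary: vertices may have no child or one child, and the mean may be infinite. We prove that the model is transient whenever the mean number of frogs per vertex is small, as conjectured by M\"uller and Wiegel. We also prove that it is recurrent for Poisson frogs of large density. This was previously known for offspring at least two with more than four moments. Together with a 0--1-law, these results show that every supercritical offspring distribution has a critical density in $(0,\infty)$, for which we give quantitative bounds.
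\end{abstract}

\section{Introduction}

Let $T$ be a locally finite tree with root $o$. In the frog model $\FM(T,\eta)$, one frog is awake at $o$ at time $0$, and every other vertex $v$ carries $\eta(v)$ sleeping frogs. The $\eta(v)$ are independent copies of a random variable $\eta$ with mean $\bar\eta$. Awake frogs perform independent simple random walks in discrete time, and a sleeping frog wakes up when its vertex is visited. Let $\nu$ be the total number of visits to $o$.

\begin{definition}
We call $\FM(T,\eta)$ \emph{transient} if $\nu<\infty$ almost surely, and \emph{recurrent} if $\nu=\infty$ almost surely.
\end{definition}

The study of recurrence goes back to Telcs and Wormald \cite{TW}, who established it on $\mathbb Z^d$ with one frog per vertex. On regular trees both behaviours occur, as shown by Hoffman, Johnson and Junge \cite{HJJ1,HJJ2}. With $\Poi(\lambda)$ frogs per vertex, the $d$-ary tree has a critical density \cite{HJJ1}, and Johnson and Junge \cite{JJ1} proved that it is of order $d$. It was asked in \cite{HJJ1} whether there is a phase transition on Galton--Watson trees.

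Michelen and Rosenberg \cite{MR} gave a positive answer when the offspring variable $Z$ satisfies $Z\ge2$ and $\E[Z^{4+\varepsilon}]<\infty$ for some $\varepsilon>0$. In \cite{MR2} they treated non-amenable trees of bounded degree. Neither result applies if $Z$ can take the value $0$ or $1$. For this case M\"uller and Wiegel \cite{MW} proved that there is a transient phase under two assumptions: $Z$ is bounded, and its smallest possible value above $1$ exceeds a constant depending on $\Prob[Z=0]$ and $\Prob[Z=1]$. They conjectured that every supercritical offspring distribution has a transient phase. We prove this conjecture, and we show that there is always a recurrent phase as well.

Throughout, $Z$ is a random variable with values in $\{0,1,2,\dots\}$, law $(p_k)_{k\ge0}$, generating function $f$ and mean $m\in(1,\infty]$. We write $T$ for the Galton--Watson tree, $\Su$ for the event that it is infinite, and
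\[
q:=1-\Prob[\Su]<1,\qquad s:=f'(q)<1 .
\]
If $p_0=0$, then $q=0$ and $s=p_1$. The measure $\Prob$ governs both the tree and the frogs. We begin with a 0--1-law.

\begin{theorem}\label{thm:01}
If $\eta\sim\Poi(\lambda)$, then $\Prob[\nu=\infty\mid\Su]\in\{0,1\}$.
\end{theorem}

For $p_0=0$ this is due to Michelen and Rosenberg \cite{MR}. The 0--1-law of \cite{MW} allows $p_0>0$, but does not exclude that $\nu=\infty$ has probability strictly between $0$ and $1$. Our two main results are the following.

\begin{theorem}\label{thm:trans}
For almost every infinite tree $T$, the frog model $\FM(T,\eta)$ is transient if
\begin{equation}\label{eq:transcond}
\bar\eta\le\frac{(1-q)^3(1-s)^5}{2000\,\E[1/(1+Z)]}.
\end{equation}
\end{theorem}

Let $Z^*$ be the number of children of the root with infinitely many descendants, conditioned on $\Su$. Its mean is $m$.

\begin{theorem}\label{thm:rec}
There is an absolute constant $a>0$ such that, for almost every infinite tree $T$, the frog model $\FM(T,\Poi(\lambda))$ is recurrent if
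\begin{equation}\label{eq:reccond}
\E[\min(1,Z^*/\lambda)]\le a(1-s)^7 .
\end{equation}
\end{theorem}

By dominated convergence, \eqref{eq:reccond} holds for all large $\lambda$, whatever the law of $Z$. We thus obtain the phase transition in full generality.

\begin{corollary}\label{cor}
For every supercritical offspring distribution there is a constant $\lambda_c\in(0,\infty)$ such that, for almost every infinite tree $T$, the model $\FM(T,\Poi(\lambda))$ is transient for all $\lambda<\lambda_c$ and recurrent for all $\lambda>\lambda_c$. Moreover,
\[
\frac{(1-q)^3(1-s)^5}{2000\,\E[1/(1+Z)]}\le\lambda_c\le\frac{m}{a(1-s)^7}.
\]
\end{corollary}

For Poisson offspring with mean $m\ge2$, the two bounds show that $\lambda_c$ is of order $m$. Johnson and Junge \cite{JJ1} wondered whether $\lambda_c$ might always be of the order of the branching number, which here equals $m$. This is not so. If $Z\ge2$ and $p_2\ge1-a/2$, then \eqref{eq:reccond} gives $\lambda_c\le4/a$, although $m$ may be infinite.

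Recurrence also carries over to deterministic configurations. By \cite{JJ2}, if a frog model with i.i.d.\ frog counts of mean $\lambda$ is recurrent, then so is the model with exactly $k\ge\lambda$ frogs per vertex. Hence any fixed number $k>\lambda_c$ of frogs per vertex gives recurrence. We do not decide what happens at $\lambda_c$, and we do not expect the powers of $1-q$ and $1-s$ in our bounds to be optimal.

The transience proofs in \cite{HJJ1,MR2,MW} compare the frogs with a branching Markov chain. If $p_0+p_1>0$, the tree has spectral radius $1$, and such a comparison cannot be made on the tree itself, see \cite{MW}. We keep the idea of a weight function from \cite{HJJ1}, but build the weight from the conductances of the tree. The main observation is that the frogs at a vertex $y$ are released only once, and the probability that this happens does not depend on the tree below $y$. We may therefore average over that subtree, so that long stretches and large bushes only matter through a few moments.

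For recurrence we use a recursion over subtrees in the spirit of \cite{HJJ1,HJJ2,JJ1} and, as in \cite{MR}, we weigh subtrees by harmonic measure. We replace the bootstrap of those papers by a single convexity inequality. It is integrated against the stationary measure for the harmonic ray found by Lyons, Pemantle and Peres \cite{LPP}.

Section \ref{sec:GW} recalls the structure of Galton--Watson trees, and Section \ref{sec:RW} collects facts on random walks and frogs on a fixed tree. Theorems \ref{thm:01}, \ref{thm:trans} and \ref{thm:rec} are proved in Sections \ref{sec:01}, \ref{sec:trans} and \ref{sec:rec}. Three auxiliary lemmas on conductances are deferred to Section \ref{sec:aux}.

\section{Galton--Watson trees}\label{sec:GW}

We write $\bar v$ for the parent of a vertex $v\ne o$, and $T_v$ for the subtree formed by $v$ and its descendants. Vertices are labelled by finite words of positive integers. Given $v\in T$, the tree $T_v$ is a Galton--Watson tree independent of the rest of $T$.

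The \emph{backbone} $T^*$ consists of the vertices $v$ for which $T_v$ is infinite. If $y\notin T^*$ and $\bar y\in T^*$, we call $T_y$ a \emph{bush} attached to $\bar y$. We use the following standard facts, see \cite[Proposition 5.28]{LP}.
\begin{itemize}
\item Given $\Su$, the backbone is a Galton--Watson tree with offspring variable $Z^*$ and generating function $z\mapsto(f(q+(1-q)z)-q)/(1-q)$. In particular $Z^*\ge1$, $\Prob[Z^*=1]=s$ and $\E[Z^*]=m$.
\item If $q>0$, then given $\Su^c$ the tree $T$ is a Galton--Watson tree with mean offspring $s$. Hence $\E[\,|T|\mid\Su^c]=1/(1-s)$.
\end{itemize}
We abbreviate
\[
\sigma:=1-s,\qquad\tau:=1-q,\qquad H:=\E[1/(1+Z)] .
\]

\section{Random walks and frogs on a fixed tree}\label{sec:RW}

We write $\Pq_T$ and $\Eq_T$ for probability and expectation given the tree. Let $F(x,y)$ be the probability that simple random walk started at $x$ ever visits $y$, with $F(x,x)=1$. Put
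\[
\beta_v:=1-F(v,\bar v),\qquad C_v:=\sum_{u:\,\bar u=v}\beta_u .
\]
Both depend only on $T_v$. We define $\beta=\beta_o$ by giving the root an auxiliary parent, and we write $C=C_o$. Then $1/\beta_v$ is the effective resistance from $\bar v$ to infinity through $T_v$. By Lemma \ref{lem:moments}, almost surely $\beta_v>0$ exactly when $v\in T^*$. A first-step decomposition gives
\begin{equation}\label{eq:beta}
\beta_v=\frac{C_v}{1+C_v},\qquad F(x,\bar v)=\prod_{y\in[v,x]}\frac1{1+C_y}\quad(x\in T_v),
\end{equation}
where $[v,x]$ is the path from $v$ to $x$.

Suppose that $\beta_v>0$. A walk from $v$ conditioned to avoid $\bar v$ converges to a ray starting at $v$, and it visits every vertex of this ray. Let $\HARM_v$ be the law of the ray. By decomposing at the last visit to $v$, we see that the ray passes through the child $u$ with probability
\begin{equation}\label{eq:w}
w_u:=\beta_u/C_v
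\end{equation}
and then continues with law $\HARM_u$. The same description holds for the ray of an unconditioned walk from $o$.

We assign a trajectory to every frog in advance, whether or not it is ever woken. The set of visited vertices and the number $\nu$ depend only on these trajectories, and not on the order in which the frogs move. Both increase when frogs are added. If $\eta\sim\Poi(\lambda)$, the trajectories of the sleeping frogs form a Poisson process, so disjoint classes of trajectories are independent. Finally, by the conditional Borel--Cantelli lemma, on $\{\nu=\infty\}$ almost surely every vertex is visited infinitely often.

\section{0--1-law for recurrence}\label{sec:01}

As in \cite{MR,MW}, we pass to the augmented Galton--Watson tree, and Step 3 below is the gluing argument of those papers. We only need the stationarity of the augmented tree, and not its ergodicity.

\begin{proof}[Proof of Theorem \ref{thm:01}]
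Assume that $\Prob[\nu<\infty,\Su]>0$. We show that $\Prob[\nu=\infty,\Su]=0$.

Say that a path started at $v$ is \emph{swallowed} by $T_v$ if neither the path nor any frog that it wakes, directly or through other frogs, visits $\bar v$. In this definition all frogs are initially asleep. Let $\pi$ be the probability that a simple random walk is swallowed when $T_v$ is a Galton--Watson tree with $\Poi(\lambda)$ frogs at every vertex.

\emph{Step 1: $\pi>0$.} Remove all sleeping frogs whose trajectories visit $o$, and let $V$ be the set of vertices visited in the remaining model. Given $T$ and $V$, the number $R$ of removed frogs that start in $V$ is Poisson, possibly with infinite mean. Since $R\le\nu$, we have $\Prob[R<\infty,\Su]>0$, and therefore $\Prob[R=0,\Su]>0$. On this last event the initial frog is the only one to visit $o$, and it leaves $o$ for good at some time. So there are a time $j$ and a child $v$ of $o$ such that, with positive probability, the initial frog is at $v$ at time $j$ and its path from then on is swallowed by $T_v$. The Markov property at time $j$ gives $\pi>0$.

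\emph{Step 2: the augmented tree.} Join the roots $o_1,o_2$ of two independent Galton--Watson trees $T_1,T_2$ by an edge, and root the resulting tree $\widetilde T$ at $o_1$. Put $\Poi(\lambda)$ frogs at every vertex, and let $(X_n)$ be a further simple random walk from $o_1$. The edge $\{X_0,X_1\}$ again splits $\widetilde T$ into two independent Galton--Watson trees. Hence the tree seen from $X_n$, together with its frogs, is a stationary sequence, cf.\ \cite{LPP}.

Call a vertex $x$ \emph{total} if $\widetilde T$ is infinite and waking the frogs at $x$ alone causes every vertex to be visited. We claim that $o_1$ is almost surely not total.

Let $\mathcal A$ be the event that, for some $v\ne o_1$, the path of $X$ from its first visit to $v$ is swallowed by $\widetilde T_v$. Let $\mathcal F_n$ be generated by the tree up to depth $n$, together with $X$ and the trajectories of the frogs at depth less than $n$, all stopped on reaching depth $n$. For $n\ge1$ we have $\Prob[\mathcal A\mid\mathcal F_n]\ge\pi$ on the event that $X$ reaches depth $n$. By L\'evy's 0--1-law, $\mathcal A$ holds almost surely when $\widetilde T$ is infinite. On $\mathcal A$, the vertex $X_n$ is total for only finitely many $n$. On the other hand, by Poincar\'e recurrence, if $X_0$ is total then almost surely $X_n$ is total infinitely often. This proves the claim.

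\emph{Step 3: gluing.} Suppose that $\Prob[\nu=\infty,\Su]>0$. Attach a leaf without frogs to $o_i$ in each $T_i$, and run independent frog models on these two trees. Erasing the excursions to the leaf gives back $\FM(T_i,\Poi(\lambda))$. So with positive probability both trees are infinite and, in both models, every vertex including the leaf is visited infinitely often.

List the moves of each model one at a time in chronological order, counting an excursion to the leaf as one move. On $\widetilde T$, play the first list until it sends a frog to the leaf, and let this frog cross to $o_2$ instead. There it acts as the initial frog of the second model. Play the second list until it sends a frog to the leaf, and let this frog cross to $o_1$ instead. There it takes the place of the frog that left. Continue in this way.

Each move takes an awake frog to a uniform neighbour, independently of the past. We have therefore performed, in a different order, some of the moves of a frog model on $\widetilde T$ with one frog at $o_1$ and none at $o_2$. With positive probability both lists are played completely and every vertex is visited. So $o_1$ is total with positive probability, which contradicts Step 2.
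\end{proof}

\section{Transience of the frog model}\label{sec:trans}

\subsection{A weight function}

Define $h\colon T\to(0,1]$ by
\[
h(o):=1,\qquad h(y):=\frac{2}{2+C_y}\,h(\bar y).
\]
By \eqref{eq:beta} we have $F(y,o)\le h(y)$. On a bush, $h$ is constant and equal to its value at the vertex to which the bush is attached. Let $\varphi_n(y)$ be the $\Pq_T$-probability that $y$ has been visited by time $n$.

\begin{lemma}\label{lem:quenched}
For every tree $T$ and every $n$, we have $\sum_{y\ne o}\varphi_n(y)\le\sum_{t<n}(1+\bar\eta)^t$ and
\begin{equation}\label{eq:quenched}
\frac14\sum_{y\ne o}\varphi_n(y)\,h(\bar y)\,\beta_y^2\le1+\bar\eta\sum_{y\ne o}\varphi_n(y)\,h(y).
\end{equation}
\end{lemma}

\begin{proof}
In one step each awake frog discovers at most one vertex, and $\eta(y)$ is independent of the time at which $y$ is discovered. So the expected number of awake frogs at time $t$ is at most $(1+\bar\eta)^t$. This gives the first bound and shows that all sums below are finite.

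Put $\Delta(x):=\sum_{y\sim x}(h(x)-h(y))$. For a child $y$ of $x$ we have $h(x)-h(y)=h(x)C_y/(2+C_y)$. For $x\ne o$ we also have $h(\bar x)-h(x)=h(x)C_x/2$. Thus, for every $x$,
\begin{align*}
\frac{\Delta(x)}{h(x)}&\ge\sum_{y:\,\bar y=x}\Bigl(\frac{C_y}{2+C_y}-\frac{C_y}{2(1+C_y)}\Bigr)\\
&=\sum_{y:\,\bar y=x}\frac{C_y^2}{2(2+C_y)(1+C_y)}\ge\frac14\sum_{y:\,\bar y=x}\beta_y^2 .
\end{align*}
Let $W_t$ be the sum of $h$ over the positions of the awake frogs at time $t$. Let $g_n(x)$ be the expected number of jumps from $x$ in the first $n$ steps, divided by $\deg(x)$. A jump from $x$ changes $W$ by $-\Delta(x)/\deg(x)$ on average, and the discovery of $y$ adds $\bar\eta h(y)$ on average. Hence
\[
0\le\Eq_T[W_n]=1-\sum_xg_n(x)\Delta(x)+\bar\eta\sum_{y\ne o}\varphi_n(y)h(y).
\]
Finally, $g_n(\bar y)$ is the expected number of jumps from $\bar y$ to $y$ in the first $n$ steps, so $g_n(\bar y)\ge\varphi_n(y)$.
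\end{proof}

We want to average \eqref{eq:quenched} over $T_y$, so we need to control how $h(\bar y)$ depends on $T_y$. Fix $y\ne o$. Replace $\beta_y$ by $1$ and recompute $C_x$ and $\beta_x$ for the strict ancestors $x$ of $y$, using $C_x=\sum_{\bar u=x}\beta_u$ and $\beta_x=C_x/(1+C_x)$. Denote the new values by $C'_x$ and $\beta'_x$, and put
\[
\hat h(y):=\prod_{x\in[o,\bar y],\ x\ne o}\frac2{2+C'_x}.
\]
This quantity does not depend on $T_y$.

\begin{lemma}\label{lem:hat}
We have $\hat h(y)\le h(\bar y)$. If $\beta_y>0$, then $h(\bar y)\le\hat h(y)/\beta_y$. If $C_{\bar y}\ge1$, then $h(\bar y)\le2\hat h(y)$.
\end{lemma}

\begin{proof}
The first claim holds because $C'_x\ge C_x$. For the other two we have $C_x>0$ on $[o,\bar y]$, and we put $r_x:=C'_x/C_x\ge1$. For $x\ne o$ on this path, $C'_{\bar x}-C_{\bar x}=\beta'_x-\beta_x$ and $C_{\bar x}\ge\beta_x$. Hence $r_{\bar x}\le\beta'_x/\beta_x=r_x(1+C_x)/(1+C'_x)$, and so
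\[
\frac{2+C'_x}{2+C_x}\le\frac{1+C'_x}{1+C_x}\le\frac{r_x}{r_{\bar x}} .
\]
Multiplying over $x$ gives $h(\bar y)/\hat h(y)\le r_{\bar y}=1+(1-\beta_y)/C_{\bar y}$. Both claims follow, the first of them because $C_{\bar y}\ge\beta_y$.
\end{proof}

\subsection{The backbone}

Until $y$ is visited, no frog has been in $T_y$. So $\varphi_n(y)$ does not depend on $T_y$, and neither does $\omega_n(y):=\varphi_n(y)\hat h(y)$. Put
\[
J_n:=\E\Bigl[\sum_{y\ne o}\omega_n(y)\Bigr],\qquad I_n:=\E\Bigl[\sum_{y\ne o}\varphi_n(y)h(y);\ \Su\Bigr].
\]
Both are finite by Lemma \ref{lem:quenched}. By the branching property, every nonnegative measurable function $g$ on trees satisfies
\begin{equation}\label{eq:indep}
\E\Bigl[\sum_{y\ne o}\omega_n(y)\,g(T_y)\Bigr]=J_n\,\E[g(T)].
\end{equation}

We integrate \eqref{eq:quenched} over $\Su$. Its left-hand side vanishes outside $\Su$. By Lemma \ref{lem:hat} and \eqref{eq:indep}, the expectation of this side is at least $\frac14\E[\beta^2]J_n$. Lemma \ref{lem:moments} and Jensen's inequality give $\E[\beta^2]\ge\tau\sigma^2/4$. Therefore
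\begin{equation}\label{eq:annealed}
\frac{\sigma^2\tau}{16}\,J_n\le1+\bar\eta\,I_n .
\end{equation}

It remains to bound $I_n$ in terms of $J_n$. For $y\in T^*\setminus\{o\}$, Lemma \ref{lem:hat} yields
\[
h(y)\le\frac{2}{(2+C_y)\beta_y}\,\hat h(y)\le\frac2{C_y}\,\hat h(y).
\]
By \eqref{eq:indep} and Lemma \ref{lem:Cmoments}, the contribution of the backbone to $I_n$ is at most
\begin{equation}\label{eq:backbone}
2J_n\,\E[C^{-1};\Su]\le\frac{8H}{\sigma\tau}\,J_n .
\end{equation}
If $p_0=0$, there is no other contribution.

\subsection{The bushes}

\begin{proof}[Proof of Theorem \ref{thm:trans}]
Let $T_y$ be a bush attached to $x=\bar y$. It can only be entered through $y$, so
\begin{equation}\label{eq:onebush}
\sum_{z\in T_y}\varphi_n(z)h(z)\le\varphi_n(y)\,h(x)\,|T_y| .
\end{equation}
We distinguish two cases according to the size of $C_x$.

If $C_x\ge1$, then \eqref{eq:onebush} is at most $2\omega_n(y)|T_y|$ by Lemma \ref{lem:hat}. By \eqref{eq:indep} and Lemma \ref{lem:Cmoments}, the contribution of these bushes to $I_n$ is at most
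\begin{equation}\label{eq:bush1}
2J_n\,\E[\,|T|;\Su^c]=\frac{2q}{\sigma}\,J_n\le\frac{2H}{\sigma\tau}\,J_n .
\end{equation}

If $0<C_x<1$, we charge the bushes to $x$. Let $B_x$ be the total size of the bushes attached to $x$. The sum of \eqref{eq:onebush} over these bushes is at most $\varphi_n(x)h(x)B_x$. This is at most $\omega_n(x)B_x/\beta_x$ if $x\ne o$, by Lemma \ref{lem:hat}, and at most $B_o/\beta_o$ if $x=o$. By \eqref{eq:indep}, the contribution to $I_n$ is at most $(J_n+1)\Theta$, where $\Theta:=\E[B_o/\beta;\ 0<C<1]$.

Condition on the children of the root, on which of them lie in $T^*$, and on the subtrees of those that do. This determines $C$ and $\beta$, and there are at most $Z$ bushes at the root, each of expected size $1/\sigma$. Moreover, $1/\beta\le2/C^2$ when $0<C<1$. So Lemma \ref{lem:Cmoments} gives
\begin{equation}\label{eq:bush2}
\Theta\le\frac2\sigma\,\E[ZC^{-2};\Su]\le\frac{96H}{\sigma^3\tau^2}.
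\end{equation}

Combining \eqref{eq:backbone}, \eqref{eq:bush1} and \eqref{eq:bush2}, we obtain
\[
I_n\le\frac{106H}{\sigma^3\tau^2}\,(J_n+1).
\]
Under \eqref{eq:transcond}, inequality \eqref{eq:annealed} becomes
\[
\frac1{16}\,\sigma^2\tau J_n\le1+\frac{106}{2000}\,\sigma^2\tau(J_n+1).
\]
Since $106/2000<1/16$ and $J_n$ is finite, the sequence $(J_n)$ is bounded. Hence so is $(I_n)$.

Let $\varphi(y):=\lim_n\varphi_n(y)$. By monotone convergence, $\sum_y\varphi(y)h(y)<\infty$ for almost every infinite tree. The event that $y$ is visited is independent of the frogs sleeping at $y$. So the expected number of frogs that are woken and then visit $o$ is
\[
\bar\eta\sum_{y\ne o}\varphi(y)F(y,o)\le\bar\eta\sum_{y\ne o}\varphi(y)h(y)<\infty .
\]
Simple random walk on $T$ is transient, so each frog visits $o$ finitely often. Hence $\nu<\infty$ almost surely.
\end{proof}

\section{Recurrence of the frog model}\label{sec:rec}

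Ignoring the frogs that sleep in bushes, and erasing all excursions into bushes, leaves the frog model on $T^*$. It therefore suffices to prove Theorem \ref{thm:rec} for the backbone. In this section we assume that $p_0=0$, so that $Z^*=Z$, $s=p_1$ and $\beta_v>0$ for all $v$. We take $a\le1/2$. Then \eqref{eq:reccond} implies
\begin{equation}\label{eq:basic}
\lambda\ge2,\qquad\Prob[Z\le\lambda]\ge1/2 .
\end{equation}
A Poisson variable with infinite mean is understood to be infinite.

\subsection{The mass of a subtree}

The \emph{top} of a frog is the vertex of its trajectory closest to the root. Let $v\ne o$. By the strong Markov property, a frog starting at $x\in T_v$ has top $v$ with probability $F(x,v)\beta_v$. Given this, its trajectory converges to a ray from $v$ with law $\HARM_v$, which we call \emph{its ray}.

For a ray $\xi$ from $v$, let $V_v(\xi)$ be the smallest subset of $T_v$ with the following two properties. It contains $\xi$, and it contains the trajectory of every frog that starts in it and has its top in $T_v$. If all vertices of $\xi$ are visited in the frog model, then so are all vertices of $V_v(\xi)$. Choose $\xi$ with law $\HARM_v$, independently of the sleeping frogs, and define
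\[
M_v:=\lambda\sum_{x\in V_v(\xi)}F(x,\bar v)\in(0,\infty],\qquad N_v:=M_v/\beta_v .
\]
The set $V_v(\xi)$ is independent of the frogs that visit $\bar v$. So, given $V_v(\xi)$, the number of frogs that start in it and visit $\bar v$ is Poisson with mean $M_v$.

The $\Pq_T$-law of $M_v$ depends only on $T_v$. We write $M$ and $N$ for the variables obtained when $T$, with an auxiliary parent and with sleeping frogs at its root as well, takes the place of $T_v$. Our aim is to show that $M=\infty$ almost surely. The first lemma rests on the fact that a subtree of small conductance has large mass.

\begin{lemma}\label{lem:MN}
We have $1+N_v\le(1+M_v)^2$.
\end{lemma}

\begin{proof}
For $x\in T_v$ put $i(x):=F(\bar x,\bar v)-F(x,\bar v)=F(\bar x,\bar v)\beta_x$. By \eqref{eq:beta}, the sum of $i$ over the children of $x$ is $F(x,\bar v)C_x=i(x)$. Hence $i(x)\le i(v)=\beta_v$ for all $x\in T_v$. The $j$-th vertex $x$ of $\xi$, counting $v$ as the first, thus satisfies $F(x,\bar v)\ge1-j\beta_v$. As $\lambda\ge2$,
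\[
M_v\ge\lambda\sum_{j\ge1}(1-j\beta_v)_+\ge\lambda\Bigl(\frac1{2\beta_v}-\frac12\Bigr)\ge\frac1{\beta_v}-1 .
\]
So $N_v\le M_v(1+M_v)$, which proves the claim.
\end{proof}

\subsection{Spreading among the children}

Fix $T$ and $v\neq o$. In this subsection $u$ and $y$ denote children of $v$, and $w$ is the probability measure on the children given by \eqref{eq:w}. Sample the variables $M_u$ independently, each with its $\Pq_T$-law, and put $N_u=M_u/\beta_u$. Given these, make the following independent choices:
\begin{itemize}
\item a child $u_0$ with law $w$;
\item for each $y$, a $\Poi(\lambda\beta_vw_y)$ number of arrows from $v$ to $y$;
\item for each $u$ and $y$, a $\Poi(M_u\beta_vw_y)$ number of arrows from $u$ to $y$.
\end{itemize}
Let $A$ consist of $u_0$ and of all children that can be reached along arrows from $u_0$ or from $v$. This is a weighted version of the star-graph system of \cite{JJ1}.

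\begin{lemma}\label{lem:recursion}
Under $\Pq_T$, the variable $N_v$ stochastically dominates $\lambda/C_v+\sum_{u\in A}w_uN_u$.
\end{lemma}

\begin{proof}
We explore part of $V_v(\xi)$ using a queue of rays from $v$. Initially the queue holds $\xi$ and the rays of the $\Poi(\lambda\beta_v)$ frogs that start at $v$ and have top $v$. We examine the rays one at a time. A ray through a child that has been met before is discarded. If a ray passes through a new child $u$, let $\xi_u$ be its continuation from $u$. We then reveal the frogs with top in $T_u$, which determine $V_u(\xi_u)$ and its mass $M_u$. We append to the queue the rays of all frogs that start in $V_u(\xi_u)$ and have top $v$. We stop when the queue is empty or all children have been met.

Each stage uses a new class of trajectories. So each unexamined ray has law $\HARM_v$ independently of the past, and it picks a child according to $w$. A new child $u$ receives an independent copy of $M_u$ and adds a $\Poi(\beta_vM_u)$ number of rays. By Poisson thinning, the set of children met, together with their masses, has the law of $(A,(M_u)_{u\in A})$. We identify the two.

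By induction, $V_v(\xi)$ contains every ray in the queue and every set $V_u(\xi_u)$ with $u\in A$. Since $F(x,\bar v)=F(x,v)/(1+C_v)$ for $x\in T_v$, we get
\[
M_v\ge\frac{\lambda+\sum_{u\in A}M_u}{1+C_v}.
\]
Dividing by $\beta_v$ gives the claim.
\end{proof}

The constants in the next lemma do not depend on the number of children. This is the reason why no moment assumption is needed.

\begin{lemma}\label{lem:cascade}
For every child $y$ of $v$,
\[
\Pq_T\bigl[y\notin A\mid(M_u)_u\bigr]\le8\exp\Bigl(-\frac{\lambda\beta_y}{1+C_v}\Bigr)\,Q,
\qquad\text{where}\quad Q:=\sum_{u\ne y}w_u\,e^{-\beta_yM_u/9}.
\]
\end{lemma}

\begin{proof}
All probabilities in this proof are conditional on $(M_u)_u$. Note that $\beta_vw_y=\beta_y/(1+C_v)$. So the exponential factor is the probability that there is no arrow from $v$ to $y$. This event is independent of the event $\mathcal E$ that $y\ne u_0$ and $y$ cannot be reached from $u_0$. It suffices to show that $\Pq_T[\mathcal E]\le8Q$.

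On $\mathcal E$ there is no arrow from $u_0$ to $y$. If $C_v\le8$, this already gives $\Pq_T[\mathcal E]\le Q$. Assume from now on that $C_v>8$. Then $\beta_v>8/9$, and $w_u\le1/C_v<1/8$ for all $u$.

Let $\mu\in(0,\infty]$ be the smallest value for which $w(\{u\ne y:M_u\le\mu\})\ge1/4$. Then
\begin{equation}\label{eq:quartile}
e^{-\beta_y\mu/9}\le4Q .
\end{equation}
If $\mu\le5$, then $8Q\ge2e^{-5/9}>1$ and there is nothing to prove. So let $\mu>5$. The set $G:=\{u\ne y:M_u\ge\mu\}$ satisfies $w(G)\ge7/8-1/4=5/8$. Erase all arrows into $y$, and let $A'$ consist of $u_0$ and the children that can still be reached from $u_0$.

We first bound the probability that $w(A'\cap G)<1/4$, given $u_0\ne y$. We explore $A'$ one arrow at a time. Each child $u\ne y$, when first reached, emits $\Poi(\beta_vM_u)$ arrows whose heads are independent with law $w$. Let $Y_t$ be the number of emitted arrows whose heads are still unknown after $t$ heads have been revealed. Stop when $Y_t=0$, or when the elements of $G$ reached so far have weight at least $1/4$. Almost surely one of the two happens.

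Before stopping, the next head is a new element of $G$ with probability at least $3/8$. Since $e^{-\beta_v\mu/4}\le e^{-10/9}<1/3$, the conditional expectation of $(3/4)^{Y_{t+1}}$ is at most
\[
(3/4)^{Y_t-1}\Bigl(\frac58+\frac38\,e^{-\beta_v\mu/4}\Bigr)\le(3/4)^{Y_t}.
\]
By optional stopping, the probability of ending with $Y_t=0$ is at most the mean of $(3/4)^{Y_0}$. This mean is $e^{-\beta_vM_{u_0}/4}\le e^{-\beta_yM_{u_0}/9}$. Averaging over $u_0$ gives
\[
\Pq_T[u_0\ne y,\ w(A'\cap G)<1/4]\le Q .
\]

If instead $w(A'\cap G)\ge1/4$, then $A'\cap G$ has at least $C_v/4$ elements. The arrows into $y$ are independent of $A'$. So the conditional probability that no arrow leads from $A'$ to $y$ is at most
\[
\exp\Bigl(-\frac{\beta_y}{1+C_v}\cdot\frac{C_v\mu}{4}\Bigr)\le e^{-\beta_y\mu/9}\le4Q,
\]
by \eqref{eq:quartile}. Altogether $\Pq_T[\mathcal E]\le5Q$.
\end{proof}

\subsection{The mass is infinite}

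\begin{proof}[Proof of Theorem \ref{thm:rec}]
Let $\psi(t):=1/(1+t)$, with $\psi(\infty)=0$. Since $\psi$ is convex and bounded by $1$ on $[0,\infty]$,
\[
\psi\Bigl(\frac\lambda{C_v}+\sum_{u\in A}w_uN_u\Bigr)\le\sum_uw_u\,\psi\Bigl(N_u+\frac\lambda{C_v}\Bigr)+\sum_{y\notin A}w_y .
\]
We apply this with $T$ in place of $T_v$, and we number the children of the root $1,\dots,Z$. The triples $(\beta_i,M_i,N_i)$ are independent copies of $(\beta,M,N)$, independent of $Z$, and $C=\beta_1+\dots+\beta_Z$. As $\psi$ is decreasing, Lemmas \ref{lem:recursion} and \ref{lem:cascade} give
\begin{equation}\label{eq:onestep}
\Eq_T[\psi(N)]\le\sum_iw_i\,\Eq_T\Bigl[\psi\Bigl(N_i+\frac\lambda C\Bigr)\Bigr]
+8\sum_{i\ne j}w_iw_j\,e^{-\lambda\beta_j/(1+C)}\,\Eq_T\bigl[e^{-\beta_jM_i/9}\bigr].
\end{equation}

Let $\beta_0$ be a copy of $\beta$ independent of everything else. Multiply \eqref{eq:onestep} by $\kappa:=\beta_0C/(\beta_0+C)\le1$ and take expectations. By Lemma \ref{lem:stat}, the left-hand side becomes $\E[\kappa\sum_iw_i\psi(N_i)]$. Rearranging, we obtain $\Gamma\le\Lambda$, where
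\begin{align*}
\Gamma&:=\E\Bigl[\frac{\beta_0}{\beta_0+C}\sum_i\beta_i\bigl(\psi(N_i)-\psi(N_i+\lambda/C)\bigr)\Bigr],\\
\Lambda&:=8\,\E\Bigl[\frac{\beta_0}{(\beta_0+C)C}\sum_{i\ne j}\beta_i\beta_j\,e^{-\lambda\beta_j/(1+C)}\,e^{-\beta_jM_i/9}\Bigr].
\end{align*}
We compare both quantities with $D:=\E[\beta\,\psi(N)^2]\in[0,1]$.

\emph{Lower bound on $\Gamma$.} On $\{Z=k\}$ with $k\le\lambda$, we have $\lambda/C\ge1$ and $\beta_0+C\le2k$. Moreover $\psi(t)-\psi(t+1)\ge\psi(t)^2/2$. Lemma \ref{lem:moments} and Jensen's inequality give $\E[\beta]\ge\sigma/2$. So, by \eqref{eq:basic},
\begin{equation}\label{eq:gain}
\Gamma\ge\frac14\,\Prob[Z\le\lambda]\,\E[\beta]\,D\ge\frac\sigma{16}\,D .
\end{equation}

\emph{Upper bound on $\Lambda$.} Condition on $Z=k\ge2$. By symmetry, we may replace the sum by $k(k-1)$ times its term with $i=1$ and $j=2$. Put $b:=(\beta_2+\dots+\beta_k)/(k-1)$ and $K:=\sup_{t\ge0}(1+t)^4e^{-t/9}$. Then
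\[
\frac{k(k-1)\beta_0}{(\beta_0+C)C}\le\frac2{b^2},\qquad
e^{-\lambda\beta_2/(1+C)}\le\min\Bigl(1,\frac{2k}{\lambda\beta_2}\Bigr)\le\frac2{\beta_2}\min\Bigl(1,\frac k\lambda\Bigr).
\]
By Lemma \ref{lem:MN}, we also have
\[
e^{-\beta_2M_1/9}\le\frac K{(1+\beta_2M_1)^4}\le\frac K{\beta_2^4(1+M_1)^4}\le\frac K{\beta_2^4}\,\psi(N_1)^2 .
\]
The pair $(b,\beta_2)$ is independent of $(\beta_1,N_1)$. So the conditional contribution to $\Lambda$ is at most
\[
32K\min(1,k/\lambda)\,\E[b^{-2}\beta_2^{-4}]\,D .
\]
By convexity $\E[b^{-6}]\le\E[\beta^{-6}]$. H\"older's inequality and Lemma \ref{lem:moments} then give $\E[b^{-2}\beta_2^{-4}]\le\E[\beta^{-6}]\le6!\,2^6\sigma^{-6}$. With the absolute constant $K':=32\cdot6!\cdot2^6K$, we conclude from \eqref{eq:reccond} that
\begin{equation}\label{eq:loss}
\Lambda\le K'\sigma^{-6}\,\E[\min(1,Z/\lambda)]\,D\le aK'\sigma D .
\end{equation}

Choose $a:=1/(32K')$. Then \eqref{eq:gain}, \eqref{eq:loss} and $\Gamma\le\Lambda$ force $D=0$. Hence $N=\infty$, and so $M=\infty$, almost surely.

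Now consider the frog model on $T$. The ray of the initial frog passes through some child $v$ of $o$. Its continuation $\xi$ has law $\HARM_v$ and is independent of the sleeping frogs. All vertices of $V_v(\xi)$ are visited. The number of frogs that start in $V_v(\xi)$ and visit $o$ is conditionally Poisson with mean $M_v=\infty$. So $\nu=\infty$ almost surely.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For every tree, $\Pq_T[\nu=\infty]$ is nondecreasing in $\lambda$. Let $\lambda_c$ be the supremum of the densities for which $\Prob[\nu=\infty\mid\Su]=0$. Theorems \ref{thm:trans} and \ref{thm:rec} show that $0<\lambda_c<\infty$. They also give the stated bounds, since $\E[\min(1,Z^*/\lambda)]\le m/\lambda$. By Theorem \ref{thm:01}, for almost every infinite tree the model is transient at all rational $\lambda<\lambda_c$ and recurrent at all rational $\lambda>\lambda_c$. Monotonicity extends this to all $\lambda\ne\lambda_c$.
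\end{proof}

\section{Some properties of conductances on Galton--Watson trees}\label{sec:aux}

\subsection{Negative moments}

Finiteness of the mean resistance goes back to \cite{LPP}. We need bounds that are uniform in the offspring distribution.

\begin{lemma}\label{lem:moments}
For every integer $k\ge1$, we have $\E[\beta^{-k}\mid\Su]\le k!\,(2/\sigma)^k$.
\end{lemma}

\begin{proof}
Delete the bushes, and keep only the first two children of each backbone vertex that has more than two. Together with the edge to the auxiliary parent, what remains is a binary tree with $2^n$ edges in generation $n\ge0$, in which every edge $e$ has been replaced by a path. The lengths $L_e$ of these paths are independent copies of a variable $L$ with $\Prob[L=j]=s^{j-1}\sigma$ for $j\ge1$.

Thomson's principle, applied to the unit flow that splits equally at each branch point, gives
\[
\frac1\beta\le\sum_{n\ge0}4^{-n}\sum_{e\text{ in generation }n}L_e .
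\]
The coefficients sum to $2$. So Minkowski's inequality yields $\E[\beta^{-k}\mid\Su]\le2^k\E[L^k]$. Finally, $\E[L^k]\le\E[L(L+1)\cdots(L+k-1)]=k!/\sigma^k$.
\end{proof}

\begin{lemma}\label{lem:Cmoments}
With $Z$ the number of children of the root,
\[
\E[C^{-1};\Su]\le\frac{4H}{\sigma\tau},\qquad\E[ZC^{-2};\Su]\le\frac{48H}{\sigma^2\tau^2},\qquad q\le\frac H\tau .
\]
\end{lemma}

\begin{proof}
Condition on $Z=k$. The number $Z'$ of children of the root in $T^*$ is binomial with parameters $k$ and $\tau$. Given $Z'=j\ge1$, the variable $C$ is a sum of $j$ independent copies of $\beta$ conditioned on $\Su$. By convexity and Lemma \ref{lem:moments}, the conditional means of $C^{-1}$ and $C^{-2}$ are at most $2/(\sigma j)$ and $8/(\sigma^2j^2)$.

For $j\ge1$ we have $1/j\le2/(j+1)$ and $1/j^2\le6/((j+1)(j+2))$. The binomial law satisfies
\[
\E\Bigl[\frac1{Z'+1}\Bigr]\le\frac1{(k+1)\tau},\qquad\E\Bigl[\frac1{(Z'+1)(Z'+2)}\Bigr]\le\frac1{(k+1)(k+2)\tau^2}.
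\]
Averaging over $k$ gives the first two bounds. The third follows from $q=\E[q^Z]$ and $(k+1)q^k\le1/(1-q)$.
\end{proof}

\subsection{Stationarity along the harmonic ray}

The last lemma expresses the stationarity of the measure found in \cite{LPP}. The proof is the symmetry computation of Lin \cite{Lin}, see also Rousselin \cite{Rou}. We include it to make clear that it needs no moments of $Z$.

\begin{lemma}\label{lem:stat}
Let $p_0=0$, and let $T_1,\dots,T_Z$ be the subtrees of the children of the root. Let $T_0$ be an independent copy of $T$, with corresponding quantities $\beta_0$ and $C_0$, and put $\kappa=\beta_0C/(\beta_0+C)$. Then every nonnegative measurable function $g$ on trees satisfies
\[
\E[\kappa\,g(T)]=\E\Bigl[\kappa\sum_{i=1}^Zw_i\,g(T_i)\Bigr].
\]
\end{lemma}

\begin{proof}
Since $1/\kappa=1/C+1+1/C_0$, the variable $\kappa$ is symmetric in $T$ and $T_0$. Hence
\[
\E[\kappa\,g(T)]=\E[\kappa\,g(T_0)]=\E\Bigl[\sum_{i=1}^Z\frac{\beta_0\beta_i}{\beta_0+\beta_1+\dots+\beta_Z}\,g(T_0)\Bigr].
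\]
Given $Z$, the trees $T_0,\dots,T_Z$ are independent and identically distributed. Exchanging $T_0$ and $T_i$ in the $i$-th term replaces $g(T_0)$ by $g(T_i)$. It leaves the coefficient, which equals $\kappa w_i$, unchanged.
\end{proof}

\end{document}
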